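\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathscr H}
\newcommand{\W}{\mathscr W}
\newcommand{\vf}{\mathbf f}
\newcommand{\vF}{\mathbf F}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
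\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avg{\Xint-}

\begin{document}

\title[Matrix weights and continuity]{Matrix $\A_n$ weights, $H=W$, and the
H\"older continuity of mappings of finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mapping of finite distortion in $\R^n$ whose distortion
tensor satisfies the matrix $\A_n$ condition is locally H\"older
continuous, and that its Jacobian is locally integrable to a power
greater than one. Earlier results needed further hypotheses and gave
continuity only almost everywhere. The proof rests on a general
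principle: if $H=W$ holds for a matrix weight of determinant one, then
every mapping that is quasiregular with respect to that weight is
continuous. Degenerate $p$-Laplacians behave in the opposite way: for
$n\geq3$ there are matrix $\A_p$ weights admitting weak solutions that
are unbounded on every ball.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of mappings whose distortion
is governed by a matrix weight. Quasiregular mappings are H\"older
continuous, by a theorem of Reshetnyak~\cite{Re}, and their Jacobians
have the higher integrability discovered by Gehring~\cite{Ge}. A mapping
of finite but unbounded distortion is still continuous if it lies in
$W^{1,n}_\loc$~\cite{VG}, or if its distortion is exponentially
integrable or nearly so~\cite{IKO,KKMOZ}; see~\cite{DKO,KO} for recent
extensions. These conditions do not give H\"older continuity, and no
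$L^p$ condition on the distortion, $p<\infty$, gives even continuity.

Cruz-Uribe, Moen and Rodney~\cite{CMR} proposed a hypothesis of another
kind. Let $\vf\in W^{1,1}_\loc(\Omega,\R^n)$ have a positive, locally
integrable Jacobian $J_\vf$, and set
\[ G=J_\vf^{-2/n}D\vf^{\,t}D\vf,\qquad W=G^{-n/2}. \]
They assumed that $W$ belongs to the matrix Muckenhoupt class $\A_n$ of
Nazarov, Treil and Volberg. They proved that smooth functions are dense
in Sobolev spaces with matrix $\A_p$ weights, a property known as $H=W$.
They then combined this with the Harnack inequality in~\cite{CMN} for
the equation
\begin{equation}\label{eq:pde}
 \Div\big(|W^{1/p}\nabla u|^{p-2}W^{2/p}\nabla u\big)=0 .
\end{equation}
The outcome is that solutions of~\eqref{eq:pde} are continuous almost
everywhere, provided that the extreme eigenvalues of $W$ also satisfy the
balance condition of Chanillo and Wheeden. Taking $p=n$ gives the same
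conclusion for $\vf$, if $\vf\in W^{1,n-1}_\loc$. As far as we know, this
remains the best result for such mappings. Isralowitz and Moen~\cite{IM}
have since studied elliptic systems in which a matrix weight acts on the
components of the unknown rather than on the direction of
differentiation.

Our main result, Theorem~\ref{thm:main}, is that the $\A_n$ condition by
itself restores the estimates of Reshetnyak and Gehring. In every
dimension $n\geq2$,
\[ W\in\A_n\quad\Longrightarrow\quad
 \vf\in C^{0,\alpha}_\loc(\Omega,\R^n)\ \text{ and }\
 J_\vf\in L^{1+\delta}_\loc(\Omega), \]
where $\alpha,\delta>0$ depend only on $n$ and $[W]_{\A_n}$. There is no
exceptional set, no balance condition, and no Sobolev assumption beyond
$W^{1,1}_\loc$. The discontinuous mapping at the end of~\cite{CMR} would
seem to contradict this, but its weight is in fact not in $\A_2$.

Behind this result is a principle that does not involve the $\A_n$
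condition. If $W$ is locally integrable and $H=W$ holds for it, then
$\vf$ is continuous (Theorem~\ref{thm:cont}). The mapping then also
satisfies Lusin's condition (N), and it is discrete and open if its
multiplicity is locally bounded. We show that the balance condition
forces such a bound. So the hypotheses under which~\cite{CMR} obtains
continuity almost everywhere imply that $\vf$ is a branched covering.

The $\A_p$ condition gives nothing comparable for the
equation~\eqref{eq:pde}. For every $n\geq3$ and $1<p<\infty$ we construct
$W\in\A_p$ and a weak solution that is unbounded on every ball
(Theorem~\ref{thm:nowhere}). Hence the balance condition cannot be
dropped from the partial regularity theorem for equations. When
$p=n\geq4$, unbounded solutions occur even for weights of determinant
one (Theorem~\ref{thm:unimodular}).

We therefore work with the Jacobian directly, using two tools. The first
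is the push-forward of test functions by $\vf$. For mappings already
known to be continuous, discrete and open, this is a classical source of
capacity and diameter estimates: see~\cite{MRV}, \cite[Chapter~14]{HKM}
and, for integrable inner distortion, \cite{Te}. Related computations
give the Sobolev regularity of inverses in elasticity~\cite{Sv}. We prove
a diameter estimate with no topological assumptions, and apply it to a
function of $\vf-\vg$, where $\vg$ is a smooth approximation of $\vf$.
The second tool is a new Lipschitz truncation that respects every
directional derivative at once. With it we can adapt the method of
Lewis~\cite{Le}, which Faraco, Koskela and Zhong~\cite{FKZ} applied to
mappings of finite distortion.

The plan is as follows. Section~\ref{sec:weights} contains what we need
about matrix weights, and Section~\ref{sec:trunc} constructs the
truncation. In Section~\ref{sec:cont} we derive continuity from $H=W$,
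and in Section~\ref{sec:holder} we prove the main theorem.
Section~\ref{sec:open} treats condition (N), discreteness and openness.
The counterexamples for~\eqref{eq:pde} are in Section~\ref{sec:pde}.
In Section~\ref{sec:mfd} we return to the setting of~\cite{CMR}.

In what follows $n\geq2$ and $\Omega\subset\R^n$ is a domain. Cubes have
sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $M$
is the uncentered Hardy--Littlewood maximal operator over cubes. For
matrices, $|\cdot|$ is the operator norm. The rows of $D\vf$ are the
gradients $\nabla f_i$. Oscillations and infima are essential ones, and
$\osc_E\vf=\max_i\osc_Ef_i$. For a scalar weight $m$ we write
$m(E)=\int_Em\,dx$. We fix a non-negative, radially decreasing
$\phi\in C_c^\infty(B(0,1))$ that has integral one and is positive for
$|x|\leq1/2$, and put $\phi_k(x)=2^{kn}\phi(2^kx)$, $k\in\mathbb Z$.
Constants $C$, $c$, and those implied by $\lesssim$ and $\approx$, may
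vary from line to line.

\section{Matrix $\A_p$ weights}\label{sec:weights}

Here we recall the definitions and prove two lemmas. The facts we use
about scalar $A_p$ weights are in~\cite{Du}.

A matrix weight on $\Omega$ is a measurable function $W$, whose values
are symmetric, positive definite $n\times n$ matrices, such that $|W|$ is
locally integrable. Given $1<p<\infty$, we always write
\[ A=W^{1/p},\qquad v=|W|,\qquad w=|W^{-1}|^{-1}, \]
so that $w|\xi|^p\leq|A\xi|^p\leq v|\xi|^p$. For a domain
$U\subset\Omega$, let $\|\vh\|_{L^p_W(U)}=\|A\vh\|_{L^p(U)}$. The space
$\W^{1,p}_W(U)$ consists of those $u\in W^{1,1}_\loc(U)$ for which the norm
$\|u\|_{L^p(v,U)}+\|\nabla u\|_{L^p_W(U)}$ is finite. The closure of its
smooth elements is $\HH^{1,p}_W(U)$.

\begin{definition}
A matrix weight $W$ is in $\A_p(\Omega)$ if
\[ [W]_{\A_p}=\sup_{Q\Subset\Omega}\avg_QN_Q\,dx<\infty,\qquad
 N_Q(x)=\Big(\avg_Q|A(x)A^{-1}(y)|^{p'}dy\Big)^{p/p'}. \]
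\end{definition}

A diagonal matrix whose entries are scalar $A_p$ weights is in $\A_p$.

\begin{remark}\label{rem:extend}
Let $Q_0\Subset\Omega$ be a cube, and let $\pi:\R^n\to Q_0$ be the folding
map given by repeated reflection in its faces. If
$\ell(Q)\leq\ell(Q_0)$, then $\pi$ maps $Q$ into a subcube of $Q_0$ of the
same size, with multiplicity at most $2^n$. On a larger cube its
multiplicity is at most $3^n|Q|/|Q_0|$. Hence $W\circ\pi\in\A_p(\R^n)$,
with constant at most $C(n,p)[W]_{\A_p}$. In local questions we may
therefore assume that $W\in\A_p(\R^n)$. This extension preserves the
condition $\det W=1$.
\end{remark}

Part (1) of the next theorem is due to Goldberg~\cite{Go}; the stated
constant is from~\cite[Theorem~1.3]{IM}. Part (2) is
\cite[Theorems~5.2 and~5.3]{CMR}.

\begin{theorem}\label{thm:known}
Let $1<p<\infty$ and $W\in\A_p(\R^n)$.
\begin{enumerate}
\item The operator $M_W\vh(x)=\sup_{Q\ni x}\avg_Q|A(x)\vh(y)|\,dy$ satisfies
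\[ \|M_W\vh\|_{L^p(\R^n)}\leq C(n,p)[W]_{\A_p}^{1/(p-1)}\|\vh\|_{L^p_W(\R^n)}. \]
\item For every domain $U$, the space $\W^{1,p}_W(U)$ is complete and
equals $\HH^{1,p}_W(U)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rh}
Let $W\in\A_p(\R^n)$. There exist $s>1$ and $C$, depending only on $n$,
$p$ and $[W]_{\A_p}$, such that for every cube $Q$,
\[ \Big(\avg_Qv^s\,dx\Big)^{1/s}\leq C\avg_Qv\,dx,\qquad
 \avg_QN_Q^s\,dx\leq C. \]
\end{lemma}

\begin{proof}
For $\xi\neq0$ we have $|A(x)\xi|\leq|A(x)A^{-1}(y)||A(y)\xi|$. Hence
$|A\xi|^p$ is a scalar $A_p$ weight with constant at most $[W]_{\A_p}$,
and all these weights satisfy the same reverse H\"older inequality. As
$v\approx\sum_i|Ae_i|^p$, the first estimate follows. By John's ellipsoid
theorem there is a positive definite matrix $R$ with
$|R\xi|\approx(\avg_Q|A^{-1}\xi|^{p'})^{1/p'}$ for all $\xi$. Since
transposition preserves norms,
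\[ N_Q(x)\approx\sum_i|RA(x)e_i|^p\approx|A(x)R|^p
 \approx\sum_i|A(x)Re_i|^p. \]
Therefore $(\avg_QN_Q^s)^{1/s}\leq C\avg_QN_Q\leq C$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $W$ and $s$ be as in Lemma~\ref{lem:rh}. Given a non-zero
$g\in L^1(\R^n)$, $L>0$ and $0<\ep\leq1/(2s')$, let
$\theta=\min(Mg,L)^\ep$. Then
$[\theta W]_{\A_p}\leq C(n,p,[W]_{\A_p})$.
\end{lemma}

\begin{proof}
By the theorem of Coifman and Rochberg, $\min(Mg,L)^{1/2}$ is an $A_1$
weight with constant at most $C(n)$. Jensen's inequality then gives
$(\avg_Q\theta^{s'})^{1/s'}\leq C(n)\inf_Q\theta$. Since
\[ [\theta W]_{\A_p}\leq\sup_Q\frac1{\inf_Q\theta}\avg_Q\theta N_Q\,dx, \]
the claim follows from H\"older's inequality and Lemma~\ref{lem:rh}.
\end{proof}

\section{Lipschitz truncation}\label{sec:trunc}

The usual Lipschitz truncation~\cite{AF} extends $u$ from the set where
$M(|\nabla u|)\leq\lambda$. Such an extension can create a derivative of
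size $\lambda$ in a direction in which $u$ is nearly constant, and a
matrix weight may be very large in just that direction. We avoid this by
using only averages of translates of $u$, together with maxima and
minima.

\begin{theorem}\label{thm:trunc}
Let $u\in W^{1,1}(\R^n)$ have compact support, and let $\lambda>0$. There
is a compactly supported Lipschitz function $g$ such that, with $C=C(n)$:
\begin{enumerate}
\item $g=u$ a.e.\ on $\{M(|\nabla u|)\leq\lambda\}$;
\item $|\nabla g|\leq C\lambda$ a.e.;
\item for a.e.\ $x$, the inequality
$|\Lambda\nabla g(x)|\leq CM(|\Lambda\nabla u|)(x)$ holds for all
$n\times n$ matrices $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\in\mathbb Z$ define the smooth functions $u_k=\phi_k*u$ and
\[ o_k(x)=\iint\phi_k(x-y)\phi_k(x-z)|u(y)-u(z)|\,dy\,dz. \]
We have $\phi_k+2^{-k}|\nabla\phi_k|\leq C\phi_{k-1}$ and
$\int\nabla\phi_k=0$. So differentiating the kernels gives
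\begin{equation}\label{eq:t1}
 |\nabla u_k|+|\nabla o_k|\leq C2^ko_{k-1}.
\end{equation}
On the other hand, $o_k$ is an average of the functions
$x\mapsto|u(x-y)-u(x-z)|$. Differentiating these, we get for every matrix
$\Lambda$
\begin{equation}\label{eq:t2}
 |\Lambda\nabla u_k|+|\Lambda\nabla o_k|
 \leq3\,\phi_k*|\Lambda\nabla u|\leq CM(|\Lambda\nabla u|).
\end{equation}
Finally, the standard estimate
$\avg_{B(x,r)}|u-u(x)|\leq CrM(|\nabla u|)(x)$ at Lebesgue points gives
$C_0=C_0(n)$ such that
\begin{equation}\label{eq:t3}
 |u-u_k|+o_k\leq C_02^{-k}M(|\nabla u|)\quad\text{a.e.}
\end{equation}

Let $r_k=(C_02^{-k}\lambda-o_k)_+$, and for a function $h$ define
\[ P_kh=\max\big(u_k-r_k,\ \min(h,\,u_k+r_k)\big). \]
Thus $P_kh(x)$ is the point of $[u_k(x)-r_k(x),u_k(x)+r_k(x)]$ nearest to
$h(x)$. Since $o_k\leq C2^{kn}\|u\|_1$, we can fix $k_0$ such that
$r_{k_0-1}>0$ everywhere. For $m\geq k_0$ consider the locally Lipschitz
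function
\[ g_m=P_{k_0}P_{k_0+1}\cdots P_m\,u_{m+1}. \]

Fix $x$. Let $l$ be the least $k\in[k_0,m]$ with $r_k(x)=0$, or $l=m+1$
if there is none. Then $g_m(x)=P_{k_0}\cdots P_{l-1}u_l(x)$. Each
projection either fixes its argument or replaces it with an endpoint.
So $g_m(x)$ is the value at $x$ of one of the smooth functions
\[ u_k,\qquad u_k\pm(C_02^{-k}\lambda-o_k), \]
for some $k\in[k_0,l]$, and for this $k$ we have $r_{k-1}(x)>0$. That is,
$o_{k-1}(x)<C_02^{1-k}\lambda$. The gradients of two locally Lipschitz
functions agree a.e.\ on the set where the functions agree.
Hence~\eqref{eq:t1} and~\eqref{eq:t2} give
\begin{equation}\label{eq:t4}
 |\nabla g_m|\leq C\lambda,\qquad
 |\Lambda\nabla g_m|\leq CM(|\Lambda\nabla u|)\quad\text{a.e.}
\end{equation}

Let $E=\{M(|\nabla u|)\leq\lambda\}$; its complement is bounded.
By~\eqref{eq:t3}, $P_ku=u$ a.e.\ on $E$ for every $k$. Projections do not
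increase distances, so $|g_m-u|\leq|u_{m+1}-u|\to0$ a.e.\ on $E$. By the
Arzel\`a--Ascoli theorem a subsequence of $g_m$ converges locally
uniformly to a function $g$ that satisfies (1) and (2). By (1), $g$ has
compact support. The gradients converge weak-$*$ in $L^\infty$, so
for each fixed $\Lambda$ the second bound in~\eqref{eq:t4} passes to $g$.
Off a single null set it holds for all rational $\Lambda$. By continuity
it then holds for all $\Lambda$ wherever $M(|\nabla u|)$ is finite.
\end{proof}

\section{$H=W$ and continuity}\label{sec:cont}

In this section and the next two, $p=n$ and $W$ is a matrix weight with
$\det W=1$. We do not assume the $\A_n$ condition unless we say so. Note
that $v\geq1$, and that Hadamard's inequality gives
\begin{equation}\label{eq:had}
 |\det(\xi_1,\dots,\xi_n)|\leq|A\xi_1|\cdots|A\xi_n|.
\end{equation}

\begin{definition}
Let $1\leq K<\infty$. A mapping $\vf\in W^{1,1}_\loc(\Omega,\R^n)$ is
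$(W,K)$-quasiregular if $J_\vf\in L^1_\loc(\Omega)$ and
\[ |D\vf(x)\,A(x)|^n\leq KJ_\vf(x)\quad\text{for a.e. }x\in\Omega. \]
\end{definition}

The rows of $D\vf\,A$ are the vectors $A\nabla f_i$, so these are in
$L^n_\loc$. Also, $D\vf=0$ a.e.\ on $\{J_\vf=0\}$.

Given a domain $U\Subset\Omega$, let $\D(U)$ be the space of
$u\in W^{1,1}_\loc(U)$, with $\nabla u\in L^n_W(U)$, for which there are
$u_k\in C^\infty(U)$ such that
\begin{equation}\label{eq:conv}
 u_k\to u\ \text{ in measure},\qquad
 \|\nabla u_k-\nabla u\|_{L^n_W(U)}\to0.
\end{equation}
Let $\D_0(U)$ consist of the bounded elements of $\D(U)$ with compact
support in $U$. We call $\vf$ \emph{approximable} if every point of
$\Omega$ lies in a ball $U$ such that $f_1,\dots,f_n\in\D(U)$.

\begin{lemma}\label{lem:D}
Let $U\Subset\Omega$ be a domain.
\begin{enumerate}
\item $\HH^{1,n}_W(U)\subset\D(U)$. If $\HH^{1,n}_W(U)=\W^{1,n}_W(U)$, then
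$\D(U)$ contains every $u\in W^{1,1}_\loc(U)$ with $\nabla u\in L^n_W(U)$.
\item If $u^1,\dots,u^m\in\D(U)$ and $\Phi\in C^\infty(\R^m)$ has bounded
gradient, then $\Phi(u^1,\dots,u^m)\in\D(U)$. In particular, the bounded
elements of $\D(U)$ form an algebra.
\item If $u\in\D_0(U)$, then~\eqref{eq:conv} holds with $u_k\in C_c^\infty(U)$.
\item If $u^1\in\D_0(U)$ and $u^2,\dots,u^n\in\D(U)$, then
$\int_U\det(\nabla u^1,\dots,\nabla u^n)\,dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) holds because $v\geq1$. If $\nabla u\in L^n_W(U)$,
then the functions $\max(-k,\min(u,k))$ are in $\W^{1,n}_W(U)$ and tend to
$u$ in the sense of~\eqref{eq:conv}. This convergence is metrizable, so
$\D(U)$ is closed under it, and (1) follows. Part (2) follows from the
chain rule and dominated convergence.

For (3), replace $u_k$ with $\zeta\tau(u_k)$. Here $\zeta\in C_c^\infty(U)$
equals $1$ on $\supp u$, and $\tau\in C_c^\infty(\R)$ is the identity on
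the range of $u$. The new sequence converges because
$|A\nabla\zeta|\in L^n(U)$. The identity in (4) is classical for smooth
functions, and it passes to the limit by (3), \eqref{eq:had} and
H\"older's inequality.
\end{proof}

Until Theorem~\ref{thm:cont}, let $\vf$ be $(W,K)$-quasiregular, with
components in $\D(U)$. By the area formula for Sobolev mappings~\cite{Ha},
there is a Borel set $U_0$, contained in $U\cap\{J_\vf>0\}$ and of full
measure in it, such that for all measurable $g\geq0$,
\begin{equation}\label{eq:area}
 \int_UgJ_\vf\,dx=\int_{\R^n}\vf_\#g\,dy,\qquad\text{where}\quad
 \vf_\#g(y)=\sum_{x\in U_0\cap\vf^{-1}(y)}g(x).
\end{equation}
In particular, the preimage of a null set meets $U_0$ in a null set. For
non-negative $\eta\in\D_0(U)$ define
\[ \eta_*=\big(\vf_\#(\eta^n)\big)^{1/n}. \]
Clearly $\eta_*\circ\vf\geq\eta$ on $U_0$.

\begin{lemma}\label{lem:push}
The function $\eta_*$ belongs to the unweighted space $W^{1,n}(\R^n)$.
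Moreover, for every Borel set $E\subset\R^n$,
\begin{equation}\label{eq:push}
 \int_{\R^n}\eta_*^n\,dy=\int_U\eta^nJ_\vf\,dx,\qquad
 \int_E|\nabla\eta_*|^n\,dy\leq K^{n-1}\int_{U\cap\vf^{-1}(E)}|A\nabla\eta|^n\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For $\vp\in\D_0(U)$ define on $U_0$ the vector field
\[ X\vp=(D\vf^{\,t})^{-1}\nabla\vp=\big((D\vf\,A)^t\big)^{-1}A\nabla\vp. \]
Since $|(D\vf\,A)^{-1}|\leq|D\vf\,A|^{n-1}/J_\vf$, we have
\begin{equation}\label{eq:X}
 |X\vp|^nJ_\vf\leq K^{n-1}|A\nabla\vp|^n.
\end{equation}
So $\vf_\#\vp$ and $\vf_\#(X\vp)$ are integrable. Let
$\psi\in C_c^\infty(\R^n)$. Apply Lemma~\ref{lem:D}(4) to the functions
$f_1,\dots,f_n$, with $f_i$ replaced by $\vp\,\psi(\vf)$. The determinant
vanishes a.e.\ off $U_0$, because $D\vf$ does. We obtain
\[ 0=\int_{U_0}\big(\vp\,\partial_i\psi(\vf)+\psi(\vf)(X\vp)_i\big)J_\vf\,dx
 =\int_{\R^n}\big(\partial_i\psi\;\vf_\#\vp+\psi\;\vf_\#((X\vp)_i)\big)\,dy. \]
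Thus $\vf_\#\vp\in W^{1,1}(\R^n)$, with gradient $\vf_\#(X\vp)$.

Take $\vp=\eta^n$ and $P=\vf_\#(\eta^n)$. H\"older's inequality for sums
gives
\[ |\nabla P|\leq nP^{1-1/n}\big(\vf_\#(|X\eta|^n)\big)^{1/n}. \]
Hence $|\nabla(P+\ep)^{1/n}|^n\leq\vf_\#(|X\eta|^n)$ for every $\ep>0$.
Let $\ep\to0$, and use~\eqref{eq:area} and~\eqref{eq:X}.
\end{proof}

The next lemma lets us pass from $\eta_*$ to the oscillation of $\vf$
without knowing anything about the topology of the image.

\begin{lemma}\label{lem:slice}
\textup{(1)} If $V\in W^{1,n}(\R^n)$, then there is a Borel set
$T\subset\R$ with
\[ |T|\leq C(n)\|V\|_n\|\nabla V\|_n^{n-1} \]
such that $\{V\geq1\}\subset T\times\dots\times T$ up to a null set.

\textup{(2)} Let $B$ be a ball, $u\in W^{1,1}_\loc(B)$, and $S\subset\R$ a
Borel set. If $\nabla u=0$ a.e.\ on $\{u\notin S\}$, then
$\osc_Bu\leq|S|$.
\end{lemma}

\begin{proof}
(1) Let $V_t$ be the restriction of $V$ to the hyperplane $\{y_i=t\}$. For
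a.e.\ $t$, the Gagliardo--Nirenberg inequality in $\R^{n-1}$ gives
$\|V_t\|_\infty^n\leq C\|V_t\|_n\|\nabla V_t\|_n^{n-1}$. Integrate in $t$
and use H\"older's inequality. This bounds the measure of
$\{t:\|V_t\|_\infty\geq1\}$. Let $T$ be a Borel hull of the union of these
sets over $i$.

(2) Let $O\supset S$ be open, and let
$\Psi(t)=\int_0^t\chi_{\R\setminus O}$. Then
$|\nabla\Psi(u)|\leq|\nabla u|$. Also $\nabla\Psi(u)=0$ a.e.\ on
$\{u\in O\}$, since $\Psi$ takes countably many values on $O$. So
$\Psi(u)$ is constant. But $\Psi(t)=\Psi(t')$ implies $|t-t'|\leq|O|$.
Take the infimum over $O$.
\end{proof}

\begin{prop}\label{prop:osc}
Let $B\subset U$ be a ball, $y\in\R^n$ and $t\geq0$. Suppose that
$\eta\in\D_0(U)$ is non-negative, and that $\eta\geq1$ a.e.\ on
$B\cap\{|\vf-y|>t\}$. Then
\[ \osc_B\vf\leq2t+C(n,K)\Big(\int_U\eta^nJ_\vf\,dx\Big)^{1/n}
 \|\nabla\eta\|_{L^n_W(U)}^{n-1}. \]
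In particular, if $2B\subset U$, then
\begin{equation}\label{eq:bounded}
 \osc_B\vf\leq C(n,K)\Big(\int_{2B}J_\vf\,dx\Big)^{1/n}
 \Big(\avg_{2B}v\,dx\Big)^{(n-1)/n}.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be the set that Lemma~\ref{lem:slice}(1) gives for $V=\eta_*$. At
a.e.\ point where $\eta\geq1$, either $D\vf=0$ or every component of $\vf$
lies in $T$. So Lemma~\ref{lem:slice}(2) applies to $f_i$, with
$S=T\cup[y_i-t,y_i+t]$. Now estimate $|T|$ using~\eqref{eq:push}.
For~\eqref{eq:bounded}, take $t=0$ and let $\eta$ be a standard cutoff
function.
\end{proof}

We can now prove the main result of this section. Fix
$\Phi\in C^\infty(\R^n)$ such that $0\leq\Phi\leq1$, $\Phi(z)=0$ for
$|z|\leq1$, and $\Phi(z)=1$ for $|z|\geq2$.

\begin{theorem}\label{thm:cont}
Let $W$ be a matrix weight on $\Omega$ with $\det W=1$. Every approximable
$(W,K)$-quasiregular mapping has a continuous representative, which is
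differentiable almost everywhere. In particular, if
$\HH^{1,n}_W(B)=\W^{1,n}_W(B)$ for all balls $B\Subset\Omega$, then every
$(W,K)$-quasiregular mapping is continuous.
\end{theorem}

\begin{proof}
Fix $x_0\in\Omega$ and $t>0$. Choose a ball $U\ni x_0$ and smooth
mappings $\vg_k$ that converge to $\vf$ on $U$ in the sense
of~\eqref{eq:conv}. Let $\zeta\in C_c^\infty(U)$, $0\leq\zeta\leq1$, equal
$1$ near $x_0$, and put
\[ \eta_k=\zeta\,\Phi\big((\vf-\vg_k)/t\big)\in\D_0(U). \]
Then
\[ |A\nabla\eta_k|\leq Ct^{-1}|(D\vf-D\vg_k)A|
 +|A\nabla\zeta|\,\chi_{\{|\vf-\vg_k|>t\}}, \]
and both terms tend to $0$ in $L^n(U)$. Fix $k$ so large that, for
$\eta=\eta_k$, the last term in the first estimate of
Proposition~\ref{prop:osc} is at most $t$.

Now choose a ball $B$ centered at $x_0$ on which $\zeta=1$ and
$|\vg_k-\vg_k(x_0)|\leq t$. Then $\eta_k=1$ on
$B\cap\{|\vf-\vg_k(x_0)|>3t\}$, so $\osc_B\vf\leq7t$. We have shown that
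$\osc_{B(x_0,r)}\vf\to0$ as $r\to0$, for every $x_0$. Hence
$x\mapsto\lim_{r\to0}\avg_{B(x,r)}\vf$ is a continuous representative.

At Lebesgue points of $J_\vf$ and $v$, \eqref{eq:bounded} gives
$\osc_{B(x,r)}\vf=O(r)$. So $\vf$ is differentiable a.e.\ by Stepanov's
theorem. The last assertion follows from Lemma~\ref{lem:D}(1).
\end{proof}

From now on we always use the continuous representative. By
Remark~\ref{rem:extend}, Theorem~\ref{thm:known}(2) and
Lemma~\ref{lem:D}(1), if $W\in\A_n(\Omega)$ then every
$(W,K)$-quasiregular mapping is approximable.

\section{Higher integrability and H\"older continuity}\label{sec:holder}

We begin with a matrix weighted counterpart of an inequality of Iwaniec
and Sbordone~\cite{IS}. It requires no distortion hypothesis.

\begin{prop}\label{prop:jac}
Let $W\in\A_n(\R^n)$, $\det W=1$, and let $s$ be as in Lemma~\ref{lem:rh}.
Let $\vF\in W^{1,1}(\R^n,\R^n)$ have compact support, with
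$|D\vF A|\in L^n(\R^n)$. For $L>0$ and $0<\ep\leq1/(2s')$, put
$\theta=\min(M(|D\vF|),L)^\ep$. Then
\[ \Big|\int\theta J_\vF\,dx\Big|
 \leq C(n,[W]_{\A_n})\,\ep\int\theta\,|D\vF A|^n\,dx. \]
\end{prop}

\begin{proof}
We may assume that $\vF\not\equiv0$. Write $\mu=M(|D\vF|)$ and
$\M=\sum_iM_W(\nabla F_i)$. Since $w^{1/n}|\xi|\leq|A\xi|$, we have
\begin{equation}\label{eq:wM}
 w^{1/n}\mu\leq\M.
\end{equation}
Given $\lambda>0$, apply Theorem~\ref{thm:trunc} to each component of
$\vF$, taking $\Lambda=A(x)$ in (3). We get a compactly supported
Lipschitz mapping $\vg$ that equals $\vF$ a.e.\ on $\{\mu\leq\lambda\}$
and satisfies $|D\vg|\leq C\lambda$ and $|D\vg\,A|\leq C\M$ a.e.

The smallest eigenvalue of $A$ is $w^{1/n}$. So Hadamard's inequality, in
an orthonormal basis of eigenvectors of $A$, gives
\[ |J_\vg|=|\det(D\vg\,A)|\leq w^{1/n}|D\vg|\,|D\vg\,A|^{n-1}
 \leq C\lambda\,w^{1/n}\M^{n-1}. \]
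By Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:D}, applied on a large
ball, $\int J_\vg=0$. Also $\int J_\vF=0$: apply the same results with
$F_1$ replaced by $\max(-k,\min(F_1,k))$, and let $k\to\infty$. The two
Jacobians agree a.e.\ on $\{\mu\leq\lambda\}$, and therefore
\[ \Big|\int_{\{\mu>\lambda\}}J_\vF\,dx\Big|
 =\Big|\int_{\{\mu>\lambda\}}J_\vg\,dx\Big|
 \leq C\lambda\int_{\{\mu>\lambda\}}w^{1/n}\M^{n-1}\,dx. \]
Multiply by $\ep\lambda^{\ep-1}$ and integrate over $0<\lambda<L$. By
Fubini's theorem and~\eqref{eq:wM},
\[ \Big|\int\theta J_\vF\,dx\Big|
 \leq C\ep\int\theta\mu\,w^{1/n}\M^{n-1}\,dx
 \leq C\ep\int\theta\M^n\,dx. \]
Finally, $\theta^{1/n}M_W=M_{\theta W}$, so Lemma~\ref{lem:theta} and
Theorem~\ref{thm:known}(1) finish the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $W\in\A_n(\Omega)$, $\det W=1$, and let $\vf$ be $(W,K)$-quasiregular.
There exist $\alpha,\delta>0$, depending only on $n$, $K$ and
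$[W]_{\A_n}$, such that for every cube $Q$ with $4Q\Subset\Omega$,
\begin{gather}
 \Big(\avg_QJ_\vf^{1+\delta}\,dx\Big)^{1/(1+\delta)}
 \leq C\avg_{4Q}J_\vf\,dx,\label{eq:gehring}\\
 |\vf(x)-\vf(y)|\leq C\Big(\frac{|x-y|}{\ell(Q)}\Big)^\alpha
 \Big(\int_{4Q}J_\vf\Big)^{1/n},\qquad x,y\in Q.\label{eq:holder}
\end{gather}
The constant $C$ depends only on $n$, $K$, $[W]_{\A_n}$ and
$\avg_{4Q}v\,dx$.
\end{theorem}

\begin{proof}
By scaling we may assume that $\ell(Q)=1$ and $\int_{4Q}J_\vf=1$; if this
integral is zero, then $\vf$ is constant on $4Q$. Extend $W$ from $4Q$ to
$\R^n$ as in Remark~\ref{rem:extend}, and let $U$ be the interior of
$4Q$. The components of $\vf$ are in $\D(U)$. By~\eqref{eq:bounded}, after
subtracting a constant we have $|\vf|\leq C$ on $2Q$.

Choose a smooth function $\zeta$, $0\leq\zeta\leq1$, that is supported in
$2Q$ and equals $1$ on $\frac32Q$. Put
\[ \vF=\zeta\vf,\qquad e=|D\vF A|,\qquad\mu=M(|D\vF|). \]
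Then $D\vF A=\zeta D\vf\,A+Z$, where $Z=\vf\otimes A\nabla\zeta$ satisfies
$|Z|^n\leq Cv\chi_{2Q}$. In particular, $\|e\|_n\leq C$. Since $\det A=1$,
we have $|A^{-1}|^{n'}\leq v$, so H\"older's inequality gives
$\|D\vF\|_1\leq C$.

We first prove~\eqref{eq:gehring}. Expanding the determinant and using
Young's inequality,
\[ J_\vF\geq\tfrac1K|\zeta D\vf\,A|^n
 -C(n)\big(|\zeta D\vf\,A|^{n-1}|Z|+|Z|^n\big)
 \geq\tfrac1{2K}|\zeta D\vf\,A|^n-C|Z|^n. \]
Hence $e^n\leq2^nKJ_\vF+Cv\chi_{2Q}$. Multiply by
$\theta=\min(\mu,L)^\ep$ and apply Proposition~\ref{prop:jac}:
\[ \int\theta e^n\,dx\leq C(n,[W]_{\A_n})K\ep\int\theta e^n\,dx
 +C\int_{2Q}\theta v\,dx. \]
The integrals are finite because $\theta$ is bounded. Fix
$\ep=\ep(n,K,[W]_{\A_n})\leq1/(2s')$ so small that the first coefficient
on the right is at most $1/2$. Absorb this term and let $L\to\infty$. By
Lemma~\ref{lem:rh} and Kolmogorov's inequality,
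\[ \int\mu^\ep e^n\,dx\leq C\Big(\int_{2Q}v^s\,dx\Big)^{1/s}
 \Big(\int_{2Q}\mu^{\ep s'}dx\Big)^{1/s'}\leq C. \]
Since $e\leq v^{1/n}\mu$ a.e., we get $\int e^{n+\ep}v^{-\ep/n}\leq C$. Let
$\tau=ns/(ns+\ep)$ and $q=\tau(n+\ep)$. Then $n<q\leq ns$ and
$\tau\ep/n=(1-\tau)s$. So by H\"older's inequality,
\begin{equation}\label{eq:eq}
 \int e^q\,dx\leq\Big(\int e^{n+\ep}v^{-\ep/n}\,dx\Big)^\tau
 \Big(\int_{2Q}v^s\,dx\Big)^{1-\tau}\leq C.
\end{equation}
As $J_\vf\leq e^n$ on $Q$, this proves~\eqref{eq:gehring} with
$1+\delta=q/n$.

We turn to~\eqref{eq:holder}, for which we quantify the proof of
Theorem~\ref{thm:cont}. Let $k\geq2$, $h=2^{-k}$ and $\vF_k=\phi_k*\vF$.
If $R$ is a cube of side $h$ and $x\in R$, then
\[ |D\vF_k(x)A(x)|\leq C\avg_{3R}e(y)\,|A^{-1}(y)A(x)|\,dy
 \leq CN_{3R}(x)^{1/n}\Big(\avg_{3R}e^q\,dy\Big)^{1/q}. \]
Raise this to the power $q$, integrate over $R$, and sum over a grid of
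such cubes. Since $q/n\leq s$, Lemma~\ref{lem:rh} and~\eqref{eq:eq} give
$\|D\vF_kA\|_q\leq C$. We also have
\[ \|\vF-\vF_k\|_1\leq Ch,\qquad\|D\vF_k\|_\infty\leq C/h. \]

Let $\kappa=1/n-1/q$ and $t=h^{\kappa/(\kappa+2)}$, so that
$(h/t)^\kappa=t^2$. The function $\eta=\Phi((\vF-\vF_k)/t)$ belongs to
$\D_0(U)$. Its gradient vanishes a.e.\ off the set $\{|\vF-\vF_k|>t\}$,
whose measure is at most $Ch/t$. By H\"older's inequality,
\[ \|\nabla\eta\|_{L^n_W(U)}
 \leq Ct^{-1}(h/t)^\kappa\,\|(D\vF-D\vF_k)A\|_q\leq Ct. \]
Let $x_0\in Q$ and $B=B(x_0,cth)$. If $c>0$ is small enough,
independently of $k$ and $x_0$, then $B\subset\frac32Q$ and
$|\vF_k-\vF_k(x_0)|\leq t$ on $B$. So $\eta=1$ on
$B\cap\{|\vf-\vF_k(x_0)|>3t\}$, and Proposition~\ref{prop:osc} gives
\[ \osc_B\vf\leq6t+Ct^{n-1}\leq Ct=C(th)^\alpha,\qquad
 \alpha=\frac\kappa{2\kappa+2}. \]
As $k$ varies, the radii $cth$ form a geometric sequence. Since also
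$|\vf|\leq C$ on $Q$, \eqref{eq:holder} follows.
\end{proof}

\begin{remark}
The constant in~\eqref{eq:gehring} has to depend on the size of $v$. Let
$n=2$ and $\vf(x)=g(Lx_1+ix_2)$, where $g$ is entire and
$g'(z)=e^{-z^2}$. This mapping is $(W,1)$-quasiregular for the constant
weight $W=\diag(1/L,L)$, and $[W]_{\A_2}=1$. But
$J_\vf=L\exp(2x_2^2-2L^2x_1^2)$ concentrates on a line as $L\to\infty$.
Thus no reverse H\"older inequality on cubes holds with a constant
controlled by $[W]_{\A_n}$, which is why we could not use Gehring's
lemma.
\end{remark}

\section{Discreteness and openness}\label{sec:open}

In this section $\vf$ is any approximable $(W,K)$-quasiregular mapping.
We use the notation of Section~\ref{sec:cont} on a ball $U$ such that
$f_1,\dots,f_n\in\D(U)$. The topological properties of $\vf$ all come
from the following weak form of openness.

\begin{lemma}\label{lem:density}
Suppose that $\vf$ is not constant on any neighborhood of $x\in U$. Let
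$\eta\in C_c^\infty(U)$ be non-negative and equal to $1$ on a ball $B$
centered at $x$. Then $\{\eta_*>0\}$ has density one at $y=\vf(x)$.
\end{lemma}

\begin{proof}
Let $Q_\rho=\{z:|z-y|_\infty<\rho\}$. If the claim fails, then $\eta_*$
vanishes on a fixed fraction of $Q_{2\rho}$ along a sequence $\rho\to0$.
Along this sequence the Poincar\'e inequality gives
\[ \|\eta_*\|_{L^n(Q_{2\rho})}
 \leq C\rho\|\nabla\eta_*\|_{L^n(Q_{2\rho})}=o(\rho). \]
Let $V$ be the product of $\eta_*$ and a standard cutoff function that is
supported in $Q_{2\rho}$ and equals $1$ on $Q_\rho$. Then
$\|V\|_n=o(\rho)$ and $\|\nabla V\|_n=o(1)$. So the set $T$ in
Lemma~\ref{lem:slice}(1) has measure $o(\rho)$.

At a.e.\ point of $B\cap\vf^{-1}(Q_\rho)$, either $D\vf=0$ or every
component of $\vf$ lies in $T$. Hence Lemma~\ref{lem:slice}(2) applies to
\[ u=\min(|\vf-y|_\infty,\rho),\qquad
 S=\{|t-y_i|:t\in T,\ 1\leq i\leq n\}, \]
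and gives $\osc_Bu=o(\rho)$. But $\vf$ is continuous and not constant on
$B$, so $\osc_Bu=\rho$ for small $\rho$. This is a contradiction.
\end{proof}

We say that $\vf$ has \emph{locally bounded multiplicity} if every point
has a neighborhood $O$ such that $y\mapsto\#(O\cap\vf^{-1}(y))$ is
essentially bounded.

\begin{theorem}\label{thm:open}
An approximable $(W,K)$-quasiregular mapping $\vf$ satisfies Lusin's
condition \textup{(N)}: it maps null sets to null sets. If $\vf$ is not
constant and has locally bounded multiplicity, then it is discrete and
open.
\end{theorem}

\begin{proof}
Let $O\subset U$ be open. Only countably many fibers of $\vf$ have
interior points. By Lemma~\ref{lem:density}, every $y\in\vf(O)$ whose fiber
has none is a density point of $\{\vf_\#\chi_O\geq1\}$. The Lebesgue
density theorem and~\eqref{eq:area} give
\[ |\vf(O)|\leq|\{\vf_\#\chi_O\geq1\}|\leq\int_OJ_\vf\,dx. \]
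By outer regularity, $|\vf(E)|=0$ whenever $E\subset U$ and
$\int_EJ_\vf=0$. This proves (N). Taking $E=U\setminus U_0$, we also see
that
\begin{equation}\label{eq:mult}
 \#(O\cap\vf^{-1}(y))=\vf_\#\chi_O(y)\quad\text{for a.e. }y.
\end{equation}

Now suppose that $\vf$ is not constant and has locally bounded
multiplicity. Fix $y$ and let $\Sigma=\Omega\cap\partial\vf^{-1}(y)$.
Suppose that $\vf_\#\chi_O\leq N$ a.e., and that $x_1,\dots,x_m$ are
distinct points of $\Sigma\cap O$. Choose cutoff functions $\eta_j$ around
them, with disjoint supports in $O$. Each set $\{(\eta_j)_*>0\}$ has
density one at $y$, so their intersection has positive measure. Thus
$m\leq N$. It follows that $\Sigma$ is locally finite, and so
$\Omega\setminus\Sigma$ is connected. Since $\vf$ is not constant, the
fiber has empty interior and equals $\Sigma$. Hence $\vf$ is discrete.

Finally, let $y=\vf(x)$, and let $B\subset U$ be any ball centered at $x$
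that contains no other point of the fiber. Take a non-negative
$\eta\in C_c^\infty(B)$ that equals $1$ near $x$. The compact set
$\vf(\supp\nabla\eta)$ misses a ball $B'$ centered at $y$.
By~\eqref{eq:push}, $\eta_*$ is a.e.\ constant on $B'$, and by
Lemma~\ref{lem:density} the constant is positive. So the compact set
$\vf(\supp\eta)$ contains almost all of $B'$, and hence all of it. Thus
$\vf$ is open.
\end{proof}

A Sobolev inequality with a gain in the exponent bounds the multiplicity.
We prove this by De Giorgi iteration.

\begin{theorem}\label{thm:sob}
Let $\vf$ be an approximable $(W,K)$-quasiregular mapping with $J_\vf>0$
a.e. Suppose that every point of $\Omega$ is the center of a ball $B$ on
which, for some $q>n$ and $C<\infty$,
\begin{equation}\label{eq:sob}
 \|\vp\|_{L^q(v,B)}\leq C\|\nabla\vp\|_{L^n_W(B)},\qquad\vp\in C_c^\infty(B).
\end{equation}
Then $\vf$ has locally bounded multiplicity, and so is discrete and open.
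\end{theorem}

\begin{proof}
After shrinking $B$ we may take $U=B$. By Lemma~\ref{lem:D}(3) and Fatou's
lemma, \eqref{eq:sob} holds on $\D_0(B)$. Let $\eta\in C_c^\infty(B)$,
$0\leq\eta\leq1$, and let $0<t<t'$. We claim that
\begin{equation}\label{eq:dg}
 v\big(\{\eta=1,\ \eta_*\circ\vf\geq t'\}\big)^{n/q}
 \leq C\Big(\frac{t'}{t'-t}\Big)^n
 \int_{\{\eta_*\circ\vf\geq t\}}|A\nabla\eta|^n\,dx.
\end{equation}

Let $\psi$ be smooth and increasing, with $\psi=0$ on $[0,t]$, $\psi=1$ on
$[t',\infty)$, and $\psi'\leq2/(t'-t)$. Put
$V_j=(\phi_j*\eta_*^n)^{1/n}$ and $\Psi_j=\psi(V_j)$. The function
$\Psi_j$ is smooth with bounded gradient. By H\"older's inequality,
$|\nabla V_j|^n\leq\phi_j*|\nabla\eta_*|^n$ where $V_j>0$. Hence,
by~\eqref{eq:area},
\[ \int_B\eta^n|A\nabla(\Psi_j\circ\vf)|^n\,dx
 \leq K\int|\nabla\Psi_j|^n\eta_*^n\,dy
 \leq\frac C{(t'-t)^n}\int|\nabla\eta_*|^nh_j\,dy, \]
where $h_j=\phi_j*(\eta_*^n\chi_{\{t\leq V_j\leq t'\}})$.

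Cover $B(y,2^{-j})$ by $C(n)$ sets of diameter at most $2^{-j-1}$. If one
of them meets $\{V_j\leq t'\}$, then the integral of $\eta_*^n$ over it is
at most $C2^{-jn}(t')^n$. Thus $h_j\leq C(t')^n$. Moreover, if $y$ is a
Lebesgue point of $\eta_*^n$ and $\eta_*(y)<t$, then $h_j(y)=0$ for large
$j$. So by~\eqref{eq:push}, the upper limit of the last display is at
most the right side of~\eqref{eq:dg}. Since $J_\vf>0$ a.e., we also have
$\Psi_j\circ\vf\to\psi(\eta_*\circ\vf)$ a.e. Applying~\eqref{eq:sob} to
$\eta\cdot(\Psi_j\circ\vf)$ and letting $j\to\infty$
proves~\eqref{eq:dg}.

Now let $B_k=(\frac12+2^{-k-2})B$ and $t_k=(2-2^{-k})t$, $k\geq0$. Choose
$\eta_k\in C_c^\infty(B_k)$ with $\chi_{B_{k+1}}\leq\eta_k\leq1$ and
$|\nabla\eta_k|\leq C2^k$. Put
$Y_k=v(B_k\cap\{(\eta_k)_*\circ\vf\geq t_k\})$. Since
$\eta_{k+1}\leq\eta_k$, \eqref{eq:dg} gives
\[ Y_{k+1}\leq C4^{kq}Y_k^{q/n}, \]
with $C$ independent of $k$ and $t$. Also $Y_0\to0$ as $t\to\infty$.
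Because $q>n$, for large $t$ we get $Y_k\to0$. As
$\vf_\#\chi_{\frac12B}\leq(\eta_k)_*^n$, it follows that
$(\vf_\#\chi_{\frac12B})\circ\vf\leq(2t)^n$ a.e.\ on $\frac12B$.
By~\eqref{eq:area}, $\vf_\#\chi_{\frac12B}\leq(2t)^n$ a.e.\ in $\R^n$. In
view of~\eqref{eq:mult}, this is the required bound.
\end{proof}

\section{Degenerate $p$-Laplacian equations}\label{sec:pde}

We now show that the $\A_p$ condition gives no local boundedness for
solutions of~\eqref{eq:pde}. Let $1<p<\infty$ and $\Omega=(-1,1)^n$.
Following~\cite{CMR}, a weak solution is a function $u$ in the closure of
$C^\infty(\overline\Omega)$ in $\W^{1,p}_W(\Omega)$ such that
\[ \int_\Omega|A\nabla u|^{p-2}\langle A\nabla u,A\nabla\vp\rangle\,dx=0,
 \qquad\vp\in C_c^\infty(\Omega). \]
Our examples consist of thin, insulated conductors that carry large
boundary values into the interior. This mechanism was used by Franchi,
Serapioni and Serra Cassano~\cite{FSS} and by Bella and
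Sch\"affner~\cite{BS}, with scalar coefficients outside $A_p$. The point
here is that it can be realized within the matrix $\A_p$ class.

\begin{lemma}\label{lem:wire}
Let $W$ be in $\A_p$ on a neighborhood of $\overline\Omega$. Suppose that
$We_1=me_1$, where $m$ is independent of $x_1$ and $v\leq Cm$ on $\Omega$.
Let $Z\subset\Omega$. Suppose that for each ball $B\subset\Omega$ meeting
$Z$ there are non-negative functions
$\psi_\rho\in C^\infty(\overline\Omega)$ such that, as $\rho\to0$,
\begin{equation}\label{eq:wire}
 \|\psi_\rho\|_{\W^{1,p}_W(\Omega)}\to0,\qquad
 \|\nabla\psi_\rho\|_{L^p_W(\Omega)}^p=o\big(m(B\cap\{\psi_\rho=1\})\big).
\end{equation}
Then there is a weak solution that is essentially unbounded on every such
ball.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $C_c^\infty(\Omega)$ in $\W^{1,p}_W(\Omega)$. By
Theorem~\ref{thm:known}(2) and multiplication by a cutoff function, $X$
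contains all compactly supported elements of $\W^{1,p}_W(\Omega)$.
Integrating in the $x_1$ direction, we get
\begin{equation}\label{eq:poinc}
 \int_\Omega|\vp|^pv\,dx\leq C\int_\Omega|\partial_1\vp|^pm\,dx
 \leq C\|\nabla\vp\|^p_{L^p_W(\Omega)},\qquad\vp\in X.
\end{equation}
So for $\psi\in\W^{1,p}_W(\Omega)$, uniform convexity gives a unique
minimizer $S\psi$ of $\|\nabla u\|_{L^p_W(\Omega)}$ over $\psi+X$. It
satisfies the equation for all test functions in $X$, and
$S(c\psi)=cS\psi$.

The operator $S$ preserves order. Indeed, if $\psi\leq\tilde\psi$, then
$S\psi-S\tilde\psi=\vp-g$ with $\vp\in X$ and $g\geq0$. If
$\vp_k\in C_c^\infty(\Omega)$ converge to $\vp$, then the functions
$(\vp_k-g)_+$ have compact support and converge to $(\vp-g)_+$. Thus
$(S\psi-S\tilde\psi)_+\in X$. Test both equations with this function and
subtract. By the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ its
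gradient vanishes, and by~\eqref{eq:poinc} so does the function.

Next, \eqref{eq:poinc} and minimality give
$\int_\Omega|S\psi_\rho-\psi_\rho|^pm\leq C\|\nabla\psi_\rho\|^p_{L^p_W(\Omega)}$.
So by~\eqref{eq:wire}, for small $\rho$ we have $S\psi_\rho>1/2$ on a
subset of $B$ of positive measure. Enumerate the balls in $\Omega$ with
rational center and radius that meet $Z$, listing each infinitely often.
For the $i$th ball choose such a function $\psi^i$, with norm at most
$4^{-i}$. Then $u=S(\sum_i2^i\psi^i)$ is a weak solution, and
$u\geq2^iS\psi^i>2^{i-1}$ on a set of positive measure in the $i$th ball.
\end{proof}

\begin{theorem}\label{thm:nowhere}
Let $n\geq3$ and $1<p<\infty$. There exist a diagonal weight
$W\in\A_p(\R^n)$ and a weak solution of~\eqref{eq:pde} in $\Omega$ that is
essentially unbounded on every ball.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')$, let $\{z_j\}$ be dense in $(-1,1)^{n-1}$, and define
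\[ m(x)=1+\sum_{j\geq1}2^{-j}|x'-z_j|^{-3/2},\qquad
 W=\diag(m,m^{1-p},\dots,m^{1-p}). \]
Since $3/2<n-1$, the summands are $A_1$ weights with a common constant. So
$m\in A_1$, both $m$ and $m^{1-p}$ are in $A_p$, and $W\in\A_p(\R^n)$.
Also, $v=m$.

Each ball $B\subset\Omega$ meets some line $\{x'=z_j\}$. Let
$\psi_\rho(x)=\zeta((x'-z_j)/\rho)$, where $\zeta\geq0$ is smooth, has
compact support, and equals $1$ on the unit ball. On the support of
$\psi_\rho$ we have $m\gtrsim\rho^{-3/2}$. Hence, for small $\rho$ and with
constants that depend on $B$ and $j$,
\[ \|\nabla\psi_\rho\|^p_{L^p_W(\Omega)}
 \lesssim\rho^{\frac32(p-1)-p+n-1}=\rho^{\frac p2+n-\frac52},\qquad
 m(B\cap\{\psi_\rho=1\})\gtrsim\rho^{n-\frac52}. \]
By dominated convergence, $\psi_\rho\to0$ in $L^p(v,\Omega)$. So
Lemma~\ref{lem:wire} applies with $Z=\Omega$.
\end{proof}

\begin{remark}
The restriction $n\geq3$ is necessary. If $W\in\A_p$, then $w\in A_p$
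\cite[Lemma~4.5]{CMR}, so weak solutions lie in $W^{1,q}_\loc$ for some
$q>1$. Testing with truncations shows that they are weakly monotone. When
$n=2$, a theorem of Manfredi~\cite{Ma} then shows that they are locally
bounded and continuous almost everywhere.
\end{remark}

The weights above do not have determinant one. In higher dimensions even
the weights of Theorem~\ref{thm:main} admit unbounded solutions.

\begin{theorem}\label{thm:unimodular}
Let $p=n\geq4$. There exist $W\in\A_n((-2,2)^n)$ with $\det W=1$ and a
weak solution of~\eqref{eq:pde} in $\Omega$ that is not locally bounded.
\end{theorem}

\begin{proof}
Write $x=(x'',y,z)\in\R^{n-3}\times\R^2\times\R$ and $r=|y|$. Let
\[ \beta=\frac1{4n},\qquad\gamma=1-\frac\beta4,\qquad
 m=(r^2|z|)^{-\gamma},\qquad b=1+\frac r{|z|+r^2}. \]
As a product of $A_1$ weights in separate variables, $m$ is in $A_1$. Let
$A=W^{1/n}$ act on $\R^{n-3}$ as multiplication by $m^{1/n}$. In the
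radial and angular directions of the $y$-plane and in the $z$ direction,
let its eigenvalues be, respectively,
\[ m^{\frac1n-\frac14}b^{-\beta},\qquad m^{\frac1n-\frac14}b^{2\beta},
 \qquad m^{\frac1n-\frac12}b^{-\beta}. \]
Then $\det W=1$. On $\Omega$ we have $m\gtrsim1$ and
$m^{-1/4}b^{2\beta}\leq r^{\gamma/2}(1+1/r)^{2\beta}\lesssim1$, so
$v\lesssim m$.

We check the $\A_n$ condition on a cube $Q\subset(-2,2)^n$. Let
$\omega=1+\ell(Q)/|z|$, so that $\avg_Q\omega^{1/2}\lesssim1$. Given
$x,\tilde x\in Q$, we mark values at $\tilde x$ with a tilde. The function
$b$ is the quotient of $|z|+r^2+r$ by $|z|+r^2$. Both are Lipschitz and at
least $|z|$, so
\[ b/\tilde b+\tilde b/b\lesssim\omega\tilde\omega. \]
Let $\sigma\in[0,1]$ be the sine of the angle between $y$ and $\tilde y$.
Since $r\sigma\leq|y-\tilde y|$, we have $b\sigma\lesssim\omega$, and
likewise $\tilde b\sigma\lesssim\tilde\omega$. Write the $y$-block of
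$A\tilde A^{-1}$ using the polar frames at the two points. Apart from
signs and the factor $(\tilde m/m)^{1/4-1/n}$, its entries are at most
\[ (\tilde b/b)^\beta,\qquad(b/\tilde b)^{2\beta},\qquad
 b^{-\beta}\tilde b^{-2\beta}\sigma\leq1,\qquad
 b^{2\beta}\tilde b^\beta\sigma\leq(b\sigma)^{2\beta}(\tilde b\sigma)^\beta. \]
Including the other two blocks, we obtain
\[ |A\tilde A^{-1}|\lesssim\Big(\frac m{\tilde m}\Big)^{\frac1n}
 +\Big(\frac{\tilde m}{\inf_Qm}\Big)^{\frac12-\frac1n}
 (\omega\tilde\omega)^{2\beta}. \]
The first term contributes a bounded amount to $\avg_QN_Q$, since
$m\in A_n$. For the second, note that $(\frac12-\frac1n)n'\leq\frac12$ and
$2\beta n'\leq\frac14$. By the Cauchy--Schwarz inequality and the $A_1$
condition, its contribution to $N_Q(x)$ is at most
$C\omega^{2\beta n}=C\omega^{1/2}$. Thus $W\in\A_n$.

Finally, let $Z=\Omega\cap\{y=0,\,z=0\}$ and
$\psi_\rho=\zeta(r/\rho-3)\,\zeta(z/\rho^2)$. Here
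$\zeta\in C_c^\infty(-2,2)$ is non-negative and equals $1$ on $[-1,1]$. On
the support of $\psi_\rho$ we have $m\gtrsim\rho^{-4\gamma}$ and
$b\gtrsim1/\rho$. As $\psi_\rho$ has no angular derivative,
\[ |A\nabla\psi_\rho|\lesssim m^{1/n}\rho^\beta
 (\rho^{\gamma-1}+\rho^{2\gamma-2})\lesssim m^{1/n}\rho^{\beta/2}. \]
If $B$ meets $Z$ and $\rho$ is small, then both
$m(\Omega\cap\supp\psi_\rho)$ and $m(B\cap\{\psi_\rho=1\})$ are comparable
to $\rho^{4-4\gamma}$. So~\eqref{eq:wire} holds, and Lemma~\ref{lem:wire}
applies.
\end{proof}

\section{Mappings of finite distortion}\label{sec:mfd}

It remains to state our results in the setting of~\cite{CMR}. There, a
mapping of finite distortion is a mapping
$\vf\in W^{1,1}_\loc(\Omega,\R^n)$ whose Jacobian is locally integrable and
positive a.e. Let $G=J_\vf^{-2/n}D\vf^{\,t}D\vf$ be its distortion tensor,
and let $W=G^{-n/2}$. Then $\det W=1$, $v$ is the inner distortion $K_I$,
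and $1/w$ is the outer distortion $K_O$. The matrix $D\vf\,W^{1/n}$ is
$J_\vf^{1/n}$ times a rotation. So if $K_I\in L^1_\loc(\Omega)$, then $\vf$
is $(W,1)$-quasiregular.

\begin{corollary}\label{cor:mfd}
Let $\vf$ be a mapping of finite distortion with $G^{-n/2}\in\A_n(\Omega)$.
Then $\vf$ is locally H\"older continuous, is differentiable a.e., and
satisfies condition \textup{(N)}. Moreover,
$J_\vf\in L^{1+\delta}_\loc(\Omega)$ for some $\delta>0$. If almost every
point of $\R^n$ has at most one preimage, then $\vf$ is a homeomorphism
onto its image.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:cont}, \ref{thm:main} and~\ref{thm:open}. For
the last statement, note that if an open mapping is not injective, then
it takes every value in some open set at least twice.
\end{proof}

A pair of weights $w_0\leq v_0$ is $n$-admissible if $w_0\in A_n$, $v_0$ is
doubling, and there is $q>n$ for which the balance condition
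\[ r\Big(\frac{v_0(rB)}{v_0(B)}\Big)^{1/q}
 \lesssim\Big(\frac{w_0(rB)}{w_0(B)}\Big)^{1/n} \]
holds for all balls $B\subset\Omega$ and $0<r<1$. The next result covers
all the partial regularity theorems in~\cite[Section~8]{CMR}.

\begin{corollary}\label{cor:branched}
Let $\vf$ be a mapping of finite distortion, and let $(w_0,v_0)$ be an
$n$-admissible pair with $w_0\leq K_O^{-1}$ and $K_I\leq v_0$. Suppose
either that $W\in\A_n(\Omega)$, or that the components of $\vf$ lie in
$\HH^{1,n}_W(B)$ for every ball $B\Subset\Omega$. Then $\vf$ is continuous,
discrete and open.
\end{corollary}

\begin{proof}
In both cases $\vf$ is approximable. Admissible pairs satisfy the Sobolev
inequality $\|\vp\|_{L^q(v_0,B)}\leq C_B\|\nabla\vp\|_{L^n(w_0,B)}$ for
$\vp\in C_c^\infty(B)$ and small balls $B$; see~\cite{CW} and
\cite[Section~3]{CMN}. This implies~\eqref{eq:sob}. Now apply
Theorems~\ref{thm:cont} and~\ref{thm:sob}.
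\end{proof}

\begin{remark}
We have not determined whether, for $n\geq3$, the $\A_n$ condition alone
implies discreteness and openness. By Theorem~\ref{thm:open}, it would be
enough to show that it bounds the multiplicity locally.
\end{remark}

We end with two examples. The first shows that the mappings in
Corollary~\ref{cor:mfd} can be far from $W^{1,n}_\loc$, and that the
exponents in Theorem~\ref{thm:main} must depend on $[W]_{\A_n}$.

\begin{example}
For $0<\gamma<1$ let $\vf(x)=(|x_1|^{\gamma-1}x_1,x_2,\dots,x_n)$. Its
Jacobian $m=\gamma|x_1|^{\gamma-1}$ is an $A_1$ weight, and
$W=\diag(m^{1-n},m,\dots,m)\in\A_n(\R^n)$. The best H\"older exponent of
$\vf$ is $\gamma$. Neither $J_\vf$ nor $|D\vf|$ is in
$L^{1/(1-\gamma)}_\loc$.
\end{example}

The second example shows that Theorem~\ref{thm:cont} fails without the
approximation hypothesis. It also resolves the apparent conflict
with~\cite{CMR}.

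\begin{example}
Let $n=2$ and $\vf(x)=(1+|x|^{1/2})x/|x|$ on the unit disk. This mapping
opens a cavity at the origin, and in~\cite[Example~8.9]{CMR} its weight is
stated to be in $\A_2$. The eigenvalues of $W$ are $k=2+2|x|^{-1/2}$ in
the radial direction and $1/k$ in the angular direction. So $W$ is a
matrix weight, and its eigenvalues are scalar $A_2$ weights.

However, let $Q$ be a small square centered at the origin. By symmetry
under rotation through a right angle, the averages of $W$ and $W^{-1}$
over $Q$ both equal $\frac12\avg_Q(k+1/k)\,dx$ times the identity. Hence
\[ \avg_QN_Q\,dx\geq\frac12\tr\Big(\avg_QW\,dx\ \avg_QW^{-1}\,dx\Big)
 \gtrsim\frac1{\ell(Q)}, \]
and $W\notin\A_2$. The argument in~\cite{CMR} treats the coordinates of a
fixed vector in an eigenbasis of $W(x)$ as constants, but this basis
rotates with $x$. In fact, Theorem~\ref{thm:cont} and its proof show that
$\HH^{1,2}_W(B)\neq\W^{1,2}_W(B)$ for every small disk $B$ containing the
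origin.
\end{example}

\end{document}
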